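\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\fS{\mathfrak{S}}
\def\fM{\mathfrak{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Green functions for the pressure]{An elementary construction of Green functions for the pressure of Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
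Choi and Dong constructed the Green function for the pressure of stationary Stokes systems whose coefficients have Dini mean oscillation in all directions but one. We give a short proof of their theorem, and of their global bounds in $C^{1,\mathrm{Dini}}$ domains. The proof includes the regularity theory that it needs and rests on $L^2$-estimates alone. Its main point is that such coefficients can be frozen, at all scales at once, to a function of one variable.
\end{abstract}

\maketitle

%========================================
\section{Introduction}
%========================================

This paper concerns the stationary Stokes system in a domain $\Omega\subset\bR^d$, $d\ge2$, with the Laplacian replaced by a strongly elliptic operator
$$
\cL u=D_\alpha(A^{\alpha\beta}D_\beta u).
$$
The \emph{Green function for the pressure} is the pair $(\cG,\cP)$ that solves, for each pole $y\in\Omega$,
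\begin{equation}\label{green}
\left\{
\begin{aligned}
\cL\cG(\cdot,y)+\nabla\cP(\cdot,y)=0&\quad\text{in }\Omega\setminus\{y\},\\
\dv\cG(\cdot,y)=\delta_y-|\Omega|^{-1}&\quad\text{in }\Omega,\\
\cG(\cdot,y)=0&\quad\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
It represents the pressure in the adjoint problem, just as the more familiar Green function for the flow velocity represents the velocity.

For variable coefficients, the velocity Green function was studied by Choi--Lee \cite{CL}, Choi--Yang \cite{CY}, and Choi--Kim \cite{CK}. For the pressure and $\cL=\Delta$, see Maz'ya--Plamenevski\u{\i} \cite{MP}. Choi and Dong \cite{CD} constructed $(\cG,\cP)$ for coefficients of partially Dini mean oscillation and proved the bounds
$$
|\cG(x,y)|\le C|x-y|^{1-d},\qquad |D_x\cG(x,y)|+|\cP(x,y)|\le C|x-y|^{-d}.
$$
Their proof has two layers. The first is the regularity theory of \cite{CD1,CD2}, which follows Dong--Kim \cite{DK} in combining weak type-$(1,1)$ estimates with a Campanato iteration in $L^q$, $q<1$. The second is the construction itself. It uses several duality arguments, level set estimates and, in the plane, reverse H\"older inequalities and $L^q$-estimates up to the boundary.

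Here we give a simpler proof that replaces both layers. Apart from basic facts about Sobolev spaces, the only result we quote is the solvability of the divergence equation in a convex set. There are two simplifications.

The first concerns regularity. We show in Lemma \ref{freeze} that for every point $x$ there is a single coefficient $\bar A$, depending only on $z_1$, such that
\begin{equation}\label{intro}
\int_{B_r(x)}\frac{|A(z)-\bar A(z_1)|}{|z-x|^d}\,dz\le C\int_0^r\frac{\omega(t)}{t}\,dt,
\end{equation}
where $\omega$ controls the partial mean oscillation of $A$. One simply averages $A(z_1,\cdot)$ over a ball of radius about $|z_1-x_1|$. The kernel of the frozen system is $O(|z-x|^{-d})$, so \eqref{intro} gives the $L^\infty$-estimate for $(Du,p)$ by one comparison, with no iteration. A single duality lemma bounds both this kernel and the Green function.

The second concerns the construction. We estimate only $(D\cG,\cP)$ by duality, and recover $\cG$ by summing the Poincar\'e inequality over dyadic annuli. In the plane, the sum over large annuli converges by hole filling.

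Several of our tools are borrowed. Approximated Green functions and the duality argument come from Gr\"uter--Widman \cite{GW} and Hofmann--Kim \cite{HK}, and Lemma \ref{kernel} is a form of an argument in \cite[Lemma 5.2]{CD}. Lemma \ref{solve} is the usual saddle point argument \cite{Br}, and hole filling is due to Widman \cite{W}. The use of tangential derivatives and the normal flux for layered coefficients follows \cite{CKV,D,DKim,CD1}. Freezing coefficients is Korn's classical device, but freezing to a constant costs a logarithm under a mean oscillation hypothesis; compare \cite[Section 3]{KL}. Scale-dependent averages of coefficients appear, in another form, in Maz'ya--McOwen \cite{MM}. We are not aware of an earlier use of \eqref{intro}.

Section \ref{S2} contains the definitions and Section \ref{S3} the theorems. Three energy lemmas are proved in Section \ref{S4}. We estimate the approximated Green function in Section \ref{S5} and finish the proofs in Section \ref{S6}. The $L^\infty$-estimate is proved in the Appendix, which relies on Section \ref{S4} but not on Sections \ref{S5} and \ref{S6}.

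%========================================
\section{Preliminaries}\label{S2}
%========================================

\subsection{Notation}
Points are written $x=(x_1,x')$. Balls in $\bR^d$ and $\bR^{d-1}$ are $B_r(x)$ and $B'_r(x')$. We put
$$
\Omega_r(x)=\Omega\cap B_r(x),\quad d_y=\operatorname{dist}(y,\partial\Omega),\quad d_y^*=\min\{1,d_y\},\quad \|u\|_E=\|u\|_{L^2(E)}.
$$
The average of $u$ over $E$ is $(u)_E$, and $\tilde L^2(\Omega)=\{p\in L^2(\Omega):(p)_\Omega=0\}$. If $|\Omega|=\infty$, both $(p)_\Omega$ and $|\Omega|^{-1}$ mean zero.

When $d=2$, the domains in our theorems satisfy
\begin{equation}\label{ext}
\Omega\ne\bR^2,\qquad |B_R(x)\setminus\Omega|\ge\theta R^2\quad\text{for all }x\in\partial\Omega,\ R>0,
\end{equation}
with some $\theta>0$. Let $Y^{1,2}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|Du\|_\Omega$. This is the space used in \cite{CD}, and it equals $W^{1,2}_0(\Omega)$ for bounded $\Omega$. We extend its elements by zero. It embeds continuously in $W^{1,2}_{\rm loc}(\bR^d)$, by the Sobolev inequality if $d\ge3$ and by \eqref{ext} and the Poincar\'e inequality if $d=2$.

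A \emph{Dini function} is a measurable $\omega:[0,a]\to[0,\infty)$ such that $\omega(s)$ is uniformly comparable to $\omega(t)$ for $0<t/2\le s\le t\le a$, and $\omega(t)/t$ is integrable. For such a function,
\begin{equation}\label{dini}
\sum_{j\ge0}\omega(2^{-j}r)\le CI(r),\qquad\text{where }\ I(r):=\int_0^r\frac{\omega(t)}{t}\,dt.
\end{equation}

\begin{definition}\label{DMO}
Let $\omega$ be a Dini function on $[0,1]$.
\begin{enumerate}[$(a)$]
\item A function $f$ has \emph{partially Dini mean oscillation} in the interior of $\Omega$ if, whenever $r\le1$ and $B_{2r}(x)\subset\Omega$,
$$
\frac1{|B_r|}\int_{B_r(x)}\big|f(z)-(f(z_1,\cdot))_{B'_r(x')}\big|\,dz\le\omega(r).
$$
\item It has \emph{Dini mean oscillation} in $\Omega$ if $\big(|f-(f)_{\Omega_r(x)}|\big)_{\Omega_r(x)}\le\omega(r)$ whenever $r\le1$ and $x\in\overline\Omega$.
\end{enumerate}
\end{definition}

For bounded $f$, condition $(b)$ implies $(a)$ with another Dini function.

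\begin{definition}\label{bdry}
The boundary of $\Omega$ is $C^{1,\rm Dini}$ if there are $R_0\in(0,1]$ and a Dini function $\varrho_0$ on $[0,1]$ with the following property. Each $x_0\in\partial\Omega$ becomes the origin after a rigid motion for which
$$
\Omega_{R_0}(0)=\{x\in B_{R_0}(0):x_1>\chi(x')\},
$$
where $\chi\in C^1(\bR^{d-1})$, $\nabla\chi(0)=0$, and the modulus of continuity of $\nabla\chi$ is at most $\varrho_0$ on $[0,R_0]$.
\end{definition}

\subsection{Stokes system}
The $d\times d$ matrices $A^{\alpha\beta}$ are measurable and satisfy, for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\lambda^{-1},\qquad A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\lambda\sum_\alpha|\xi_\alpha|^2\quad(\xi_\alpha\in\bR^d).
\end{equation}
The adjoint $\cL^*$ has coefficients $(A^{\beta\alpha})^\top$.

We treat $U=(Du,p)$ as one vector in $\bR^{d^2+1}$ and define a square matrix $\cA$ by
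$$
\cA U=(\sigma,\ell),\qquad \sigma_\alpha=A^{\alpha\beta}D_\beta u+pe_\alpha,\qquad \ell=\dv u.
$$
Thus, for $V=(Dv,\pi)$,
$$
\cA U\cdot V=A^{\alpha\beta}D_\beta u\cdot D_\alpha v+p\dv v+\pi\dv u,
$$
and $\cA^\top$ corresponds to $\cL^*$. The matrices $\cA$ that arise from \eqref{ell} form a compact convex set $\fS$, invariant under transposition. The energy space is the closed subspace
$$
\cH(\Omega)=\{(Du,p):u\in Y^{1,2}_0(\Omega)^d,\ p\in\tilde L^2(\Omega)\}\subset L^2(\Omega)^{d^2+1}.
$$

Now let $\cA$ be any bounded matrix function of this size. We call $U=(Du,p)$ an \emph{$\cA$-solution in $\Omega_r(x)$} if
\begin{itemize}
\item $u,Du,p\in L^2(\Omega_r(x))$, and $\eta u\in W^{1,2}_0(\Omega_r(x))^d$ for all $\eta\in C_0^\infty(B_r(x))$;
\item $(\sigma,\ell):=\cA U$ satisfies $D_\alpha\sigma_\alpha=0$ and $\ell=\text{const}$ in $\Omega_r(x)$.
\end{itemize}
The second condition says that $\int\cA U\cdot V=0$ for all $V\in\cH(\Omega_r(x))$. We say that \emph{the Lipschitz estimate holds in $\Omega_r(x)$}, with constant $N$, if all $\cA$-solutions and all $\cA^\top$-solutions there satisfy
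\begin{equation}\label{lip}
\|U\|_{L^\infty(\Omega_{r/2}(x))}\le Nr^{-d/2}\|U\|_{\Omega_r(x)}.
\end{equation}

\subsection{Green function for the pressure}
We use the definition of \cite{CD}.

\begin{definition}\label{defG}
A pair $(\cG,\cP)$, with values in $\bR^d\times\bR$, is a \emph{Green function for the pressure} of $\cL$ in $\Omega$ if the following hold.
\begin{enumerate}[$(a)$]
\item For all $y\in\Omega$, $R>0$, $q\in(0,1)$, and $\eta\in C_0^\infty(\bR^d)$ equal to $1$ near $y$,
\begin{gather*}
\cG(\cdot,y)\in L^1_{\rm loc}(\Omega)^d,\qquad (1-\eta)\cG(\cdot,y)\in Y^{1,2}_0(\Omega)^d,\\
\cP(\cdot,y)\in L^q_{\rm loc}(\Omega)\cap L^2(\Omega\setminus B_R(y)).
\end{gather*}
\item For all $y\in\Omega$, the equations in \eqref{green} hold in the sense of distributions.
\item Let $f\in C_0^\infty(\Omega)^d$ and $g\in C_0^\infty(\Omega)$, and let $(u,p)\in Y^{1,2}_0(\Omega)^d\times\tilde L^2(\Omega)$ solve $\cL^*u+\nabla p=f$, $\dv u=g-(g)_\Omega$. Then, for a.e. $y\in\Omega\setminus\supp g$,
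$$
p(y)=-\int_\Omega\cG(x,y)\cdot f(x)\,dx+\int_\Omega\cP(x,y)g(x)\,dx.
$$
\end{enumerate}
\end{definition}

%========================================
\section{Main results}\label{S3}
%========================================

\begin{assumption}\label{A}
Every $g\in\tilde L^2(\Omega)$ equals $\dv w$ for some $w\in Y^{1,2}_0(\Omega)^d$ with $\|Dw\|_\Omega\le K_0\|g\|_\Omega$.
\end{assumption}

By Bogovski\u{\i}'s theorem \cite[Lemma III.3.1]{Ga}, this holds with $K_0=K_0(d)$ in every convex domain that has diameter at most $2r$ and contains a ball of radius $r/2$.

The first theorem is the main theorem of Choi and Dong \cite[Theorem 3.3]{CD}.

\begin{theorem}\label{T1}
Let $\Omega\subset\bR^d$, $d\ge2$, be a domain satisfying Assumption \ref{A}, and also \eqref{ext} if $d=2$. Let $A^{\alpha\beta}$ satisfy \eqref{ell} and Definition \ref{DMO} $(a)$ with $\omega=\omega_A$. Then $\cL$ has a Green function $(\cG,\cP)$ for the pressure in $\Omega$. Any other one agrees with it, for a.e. $y$, almost everywhere in $\Omega$.

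For every $y\in\Omega$, the function $\cG(\cdot,y)$ is continuous in $\Omega\setminus\{y\}$, and
$$
(\cG(\cdot,y),\cP(\cdot,y))\in W^{1,\infty}_{\rm loc}(\Omega\setminus\{y\})^d\times L^\infty_{\rm loc}(\Omega\setminus\{y\}).
$$
If $0<|x-y|\le d_y^*/2$, then
\begin{gather}
|\cG(x,y)|\le C|x-y|^{1-d},\label{b1}\\
\operatorname*{ess\,sup}_{B_{|x-y|/4}(x)}\big(|D\cG(\cdot,y)|+|\cP(\cdot,y)|\big)\le C'|x-y|^{-d}.\label{b2}
\end{gather}
Here $C$ and $C'$ depend only on $d,\lambda,\omega_A,K_0$, except that $C$ also depends on $\theta$ when $d=2$. All of this applies to $\cL^*$ as well.
\end{theorem}

With little extra work we obtain \cite[Theorem 3.7]{CD}, with symmetry at every pair of distinct points.

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $\partial\Omega$ is $C^{1,\rm Dini}$ and that $A^{\alpha\beta}$ satisfy Definition \ref{DMO} $(b)$ with $\omega=\omega_A$. Then $\cG(\cdot,y)$, $D\cG(\cdot,y)$, and $\cP(\cdot,y)$ are continuous in $\overline\Omega\setminus\{y\}$. For $x,y\in\Omega$ with $0<|x-y|\le1$,
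\begin{equation}\label{b3}
|\cG(x,y)|\le C|x-y|^{1-d},\qquad |D_x\cG(x,y)|+|\cP(x,y)|\le C|x-y|^{-d},
\end{equation}
where $C$ depends only on $d,\lambda,\omega_A,K_0,R_0,\varrho_0$, and on $\theta$ when $d=2$. If $(\cG^*,\cP^*)$ is the Green function constructed for $\cL^*$, then $\cP(x,y)=\cP^*(y,x)$ for all $x\ne y$ in $\Omega$.
\end{theorem}

%========================================
\section{Preliminary results}\label{S4}
%========================================

The coefficients in this section are only measurable. The parameter $\nu$ below is needed only for Theorem \ref{T2}; for Theorem \ref{T1} one may take $\nu=0$.

\begin{lemma}\label{solve}
Let $\Omega$ satisfy Assumption \ref{A}, and let $\cA$ take values within a small distance $\nu=\nu(d,\lambda,K_0)>0$ of $\fS$. For each bounded linear functional $\Lambda$ on $\cH(\Omega)$ there is a unique $U\in\cH(\Omega)$ such that
$$
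\int_\Omega\cA U\cdot V=\Lambda(V)\quad\text{for all }V\in\cH(\Omega).
$$
It satisfies $\|U\|_\Omega\le C(d,\lambda,K_0)\|\Lambda\|$.
\end{lemma}

\begin{proof}
First let $\cA$ take values in $\fS$. Given $U=(Du,p)\in\cH(\Omega)$, take $w$ from Assumption \ref{A} with $\dv w=p$, and put $V=(Du+\tau Dw,-p)$. For small $\tau=\tau(d,\lambda,K_0)>0$, Young's inequality gives
$$
\int_\Omega\cA U\cdot V=\int_\Omega A^{\alpha\beta}D_\beta u\cdot D_\alpha(u+\tau w)+\tau\|p\|_\Omega^2\ge c\|U\|_\Omega^2.
$$
Since $\|V\|_\Omega\le C\|U\|_\Omega$, the operator on $\cH(\Omega)$ defined by this form is bounded below. So is its adjoint, which corresponds to $\cA^\top$. Hence it is invertible, with a controlled inverse. A general $\cA$ differs by at most $\nu$ from its nearest point projection onto $\fS$, so it gives a small perturbation of such an operator.
\end{proof}

The next lemma bounds the response to a source concentrated near one point.

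\begin{lemma}\label{kernel}
Let $\Omega$ and $\cA$ be as in Lemma \ref{solve}, $y\in\overline\Omega$, and $0<\varepsilon\le R/4$. Assume that \eqref{lip} holds in $\Omega_s(x)$ whenever $x\in\overline\Omega$ and $B_s(x)\subset B_R(y)$. Let $k$ vanish outside $B_\varepsilon(y)$, with $\|k\|_\Omega\le\varepsilon^{-d/2}$, and let $Z\in\cH(\Omega)$ solve
$$
\int_\Omega\cA Z\cdot V=\int_\Omega k\cdot V\quad\text{for all }V\in\cH(\Omega).
$$
Then, with $C=C(d,\lambda,K_0,N)$,
\begin{align}
t(r):=\|Z\|_{\Omega\setminus B_r(y)}&\le Cr^{-d/2}&&\text{for }0<r\le R,\label{tail}\\
|Z(x)|&\le C|x-y|^{-d}&&\text{for a.e. }x\in\Omega,\ 2\varepsilon\le|x-y|\le R/2.\label{point}
\end{align}
\end{lemma}

\begin{proof}
For $r>0$, let $U\in\cH(\Omega)$ solve $\int_\Omega\cA^\top U\cdot V=\int_{\Omega\setminus B_r(y)}Z\cdot V$ for all $V\in\cH(\Omega)$. Then $U$ is an $\cA^\top$-solution in $\Omega_r(y)$. Lemma \ref{solve} and the choice $V=Z$ give
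\begin{equation}\label{dual}
\|U\|_\Omega\le Ct(r),\qquad t(r)^2=\int_\Omega k\cdot U\le C\|U\|_{L^\infty(\Omega_\varepsilon(y))}.
\end{equation}
For $2\varepsilon\le r\le R$, this and \eqref{lip} prove \eqref{tail}. For $r<2\varepsilon$, use $\|Z\|_\Omega\le C\varepsilon^{-d/2}$. Finally, for $x$ as in \eqref{point} and $s=|x-y|/2$, the function $Z$ is an $\cA$-solution in $\Omega_s(x)\subset\Omega\setminus B_s(y)$. So \eqref{point} follows from \eqref{lip} and \eqref{tail}.
\end{proof}

We record the effect of a cutoff. Let $U=(Du,p)$ be an $\cA$-solution in $\Omega_r(x)$, with $\cA U=(\sigma,\ell)$. For $\eta\in C_0^\infty(B_r(x))$, put $U_\eta=(D(\eta u),\eta p)$. Testing $D_\alpha\sigma_\alpha=0$ with $\eta v$, we find, for $V=(Dv,\pi)\in\cH(\Omega_r(x))$,
\begin{equation}\label{cut}
\begin{gathered}
\int\cA U_\eta\cdot V=\int(F\cdot V+f\cdot v),\\
F=\cA(u\otimes\nabla\eta,0)+(0,\eta\ell),\qquad f=-\sigma_\alpha D_\alpha\eta.
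\end{gathered}
\end{equation}

The last lemma of this section is used only when $d=2$.

\begin{lemma}\label{hole}
Let $\cA$ take values in $\fS$, and let $U$ be an $\cA$-solution in a ball $B_R\subset\Omega$ with $R\ge1$. Then $\|U\|_{B_1}\le CR^{-\mu}\|U\|_{B_R}$, where $C$ and $\mu>0$ depend only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $2r\le R$ and $S=B_{2r}\setminus\overline{B_r}$, and normalize $(u)_S=0$. Use \eqref{cut} with $\eta\in C_0^\infty(B_{3r/2})$, where $\eta=1$ on $B_r$ and $|\eta|+r|\nabla\eta|\le C$. By the Poincar\'e inequality on $S$, and because $\ell=\dv u$ is constant, $\|F\|_{B_{2r}}\le C\|U\|_S$. The equation gives $\int f=0$, so
$$
\Big|\int f\cdot v\Big|=\Big|\int_Sf\cdot(v-(v)_S)\Big|\le C\|U\|_S\|Dv\|_S.
$$
Subtracting $c=(\eta p)_{B_{2r}}$ from $\eta p$ does not affect \eqref{cut}. Hence Lemma \ref{solve} in $B_{2r}$ gives
$$
\|D(\eta u)\|_{B_{2r}}+\|\eta p-c\|_{B_{2r}}\le C\|U\|_S.
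$$
Since $\eta p=0$ outside $B_{3r/2}$, this also bounds $|c|r^{d/2}$. Thus $\|U\|_{B_r}^2\le C_0\|U\|_S^2$, that is, $\|U\|_{B_r}^2\le\frac{C_0}{1+C_0}\|U\|_{B_{2r}}^2$. Apply this with $r=1,2,4,\dots$
\end{proof}

%========================================
\section{Approximated Green function}\label{S5}
%========================================

Assume the hypotheses of Theorem \ref{T1}. By Corollary \ref{interior}, the Lipschitz estimate holds in every ball of radius at most $1$ contained in $\Omega$, with $N=N(d,\lambda,\omega_A)$.

Fix $y\in\Omega$ and write $B_r=B_r(y)$. For $0<\varepsilon\le d_y^*/4$, define $Z_\varepsilon=(D\cG_\varepsilon,\cP_\varepsilon)\in\cH(\Omega)$ by
\begin{equation}\label{approx}
\int_\Omega\cA Z_\varepsilon\cdot V=(\pi)_{B_\varepsilon}\quad\text{for all }V=(Dv,\pi)\in\cH(\Omega).
\end{equation}
Equivalently,
\begin{equation}\label{approx2}
\cL\cG_\varepsilon+\nabla\cP_\varepsilon=0,\qquad \dv\cG_\varepsilon=|B_\varepsilon|^{-1}\mathbf 1_{B_\varepsilon}-|\Omega|^{-1}\quad\text{in }\Omega.
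\end{equation}

\begin{lemma}\label{uniform}
For $0<r\le d_y^*$,
\begin{equation}\label{unif}
\|Z_\varepsilon\|_{\Omega\setminus B_r}\le C'r^{-d/2},\qquad \|\cG_\varepsilon\|_{L^1(B_r)}\le Cr,
\end{equation}
where $C$ and $C'$ depend on the same quantities as in Theorem \ref{T1}.
\end{lemma}

\begin{proof}
Up to a dimensional factor, $Z_\varepsilon$ is the function $Z$ of Lemma \ref{kernel} with $R=d_y^*$. This gives the first bound.

Put $t(r)=\|Z_\varepsilon\|_{\Omega\setminus B_r}$, $S_r=B_{4r}\setminus\overline{B_r}$, and $a(r)=(\cG_\varepsilon)_{S_r}$. Recall that $\cG_\varepsilon$ is extended by zero. The Poincar\'e inequality on $B_{8r}\setminus\overline{B_r}$ gives, for all $0<r\le s\le2r$,
\begin{equation}\label{chain}
\big(|\cG_\varepsilon-a(r)|\big)_{S_r}+|a(r)-a(s)|\le Cr^{1-d/2}t(r).
\end{equation}
We claim that $(|\cG_\varepsilon|)_{S_r}\le Cr^{1-d}$ for $r\le d_y^*/2$. Summing over dyadic annuli then proves the second bound.

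If $d\ge3$, then $a(s)\to0$ as $s\to\infty$, because $\cG_\varepsilon\in L^{2d/(d-2)}$. As $t$ is nonincreasing, \eqref{chain} yields
$$
(|\cG_\varepsilon|)_{S_r}\le Ct(r)\sum_{j\ge0}(2^jr)^{1-d/2}\le Cr^{1-d}.
$$

If $d=2$, we stop the chain at radius $d_y/2$. The annulus $S_{d_y/2}$ contains a disk of radius $d_y/2$ centered on $\partial\Omega$. By \eqref{ext}, $\cG_\varepsilon$ vanishes on a fixed fraction of this annulus, so \eqref{chain} gives $|a(d_y/2)|\le Ct(d_y/2)$. Therefore
\begin{equation}\label{sum}
(|\cG_\varepsilon|)_{S_r}\le C\sum_{j\ge0,\ 2^jr\le d_y/2}t(2^jr).
\end{equation}
The terms with $2^jr\le1$ add up to at most $C/r$, by the first bound. For $1\le s\le d_y$, let $U$ be the function in \eqref{dual} for the radius $s$. By \eqref{lip} in $B_1$ and Lemma \ref{hole},
$$
t(s)^2\le C\|U\|_{B_1}\le Cs^{-\mu}\|U\|_{B_s}\le Cs^{-\mu}t(s).
$$
So $t(s)\le Cs^{-\mu}$, and the other terms in \eqref{sum} add up to at most $C\le C/r$.
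\end{proof}

%========================================
\section{Proofs of main theorems}\label{S6}
%========================================

\subsection{Proof of Theorem \ref{T1}}
We keep $y$ fixed. By \eqref{unif} and the Poincar\'e inequality, $\cG_\varepsilon$ is bounded in $W^{1,2}(B_{1/r}\setminus\overline{B_r})$ for every small $r$. By weak compactness and Rellich's theorem, there is a sequence $\varepsilon\to0$ along which
\begin{equation}\label{conv}
\begin{aligned}
Z_\varepsilon&\rightharpoonup Z=(D\cG,\cP)&&\text{in }L^2(\Omega\setminus B_r)\text{ for all }r>0,\\
\cG_\varepsilon&\to\cG&&\text{in }L^1_{\rm loc}(\bR^d).
\end{aligned}
\end{equation}
The second convergence holds across $y$ because $\|\cG_\varepsilon\|_{L^1(B_r)}\le Cr$. The limit defines $(\cG(\cdot,y),\cP(\cdot,y))$, and it inherits \eqref{unif}.

For $\eta$ as in Definition \ref{defG} $(a)$, the functions $(1-\eta)\cG_\varepsilon$ are bounded in $Y^{1,2}_0(\Omega)^d$, so $(1-\eta)\cG$ lies in that space. Passing to the limit in \eqref{approx2} gives property $(b)$. In particular, $Z$ is an $\cA$-solution in $\Omega_r(x)$ whenever $r<|x-y|$. By \eqref{lip}, $Z$ is locally bounded in $\Omega\setminus\{y\}$, and $\cG$ is locally Lipschitz there.

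Let $0<|x-y|=2r\le d_y^*/2$. Then $B_r(x)\subset B_{3r}\setminus B_r$, and \eqref{lip} and \eqref{unif} give
\begin{gather*}
\|Z\|_{L^\infty(B_{r/2}(x))}\le Nr^{-d/2}\|Z\|_{\Omega\setminus B_r}\le C'r^{-d},\\
|\cG(x)|\le(|\cG|)_{B_{r/2}(x)}+r\|D\cG\|_{L^\infty(B_{r/2}(x))}\le Cr^{1-d}.
\end{gather*}
These are \eqref{b2} and \eqref{b1}. By \eqref{b2}, $\cP\in L^q_{\rm loc}(\Omega)$ for $q<1$, which completes property $(a)$.

Let $(u,p)$ be as in $(c)$ and put $U=(Du,p)$. Its equation reads
\begin{equation}\label{adj}
\int_\Omega\cA^\top U\cdot V=\int_\Omega(-f\cdot v+g\pi)\quad\text{for all }V=(Dv,\pi)\in\cH(\Omega).
\end{equation}
Taking $V=Z_\varepsilon$ here and $V=U$ in \eqref{approx}, we get
$$
(p)_{B_\varepsilon}=-\int_\Omega\cG_\varepsilon\cdot f+\int_\Omega\cP_\varepsilon g.
$$
If $y\notin\supp g$ is a Lebesgue point of $p$, then \eqref{conv} gives the formula in $(c)$.

For uniqueness, let $(\cG',\cP')$ be the difference of two Green functions. Let $\psi$ range over the countably many standard mollifiers with rational center, rational radius, and support in $\Omega$. By Lemma \ref{solve}, problem \eqref{adj} is solvable for $(f,g)=(\psi e_i,0)$ and for $(f,g)=(0,\psi)$. By $(c)$, for $y$ outside a single null set, $\cG'(\cdot,y)$ is orthogonal to every $\psi$, and $\cP'(\cdot,y)$ is orthogonal to every $\psi$ whose support misses $y$. Hence both vanish almost everywhere. Finally, $\cL^*$ satisfies the same hypotheses as $\cL$. \qed

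\subsection{Proof of Theorem \ref{T2}}
\emph{Step 1.} We show that \eqref{lip} holds in $\Omega_r(x)$ for all $x\in\overline\Omega$ and $r\le4$, and that solutions are continuous in $\overline\Omega\cap B_r(x)$.

Since $|\Omega_s(x)|\ge cs^d$ for $s\le1$, the averages $(\cA)_{\Omega_{2^{-j}}(x)}$ converge uniformly in $x$, by \eqref{dini}. So we may take $\cA$ continuous in $\overline\Omega$. Proposition \ref{reg} then gives the claim in interior balls.

At a boundary point, use the coordinates of Definition \ref{bdry} for both $x$ and $u$. This changes $\lambda$ and $\omega_A$ at most by dimensional factors. The map $\Phi(x)=(x_1-\chi(x'),x')$ flattens the boundary and preserves volume. Put $\tilde U=(D(u\circ\Phi^{-1}),p\circ\Phi^{-1})$. Then $U\circ\Phi^{-1}=J\tilde U$, where the matrix $J$ is an affine function of $\nabla\chi$ and is the identity when $\nabla\chi=0$. Changing variables in $\int\cA U\cdot V=0$ shows that $\tilde U$ is a solution in a half ball for the continuous matrix
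$$
\tilde\cA=J^\top(\cA\circ\Phi^{-1})J.
$$
Choose $R_1=R_1(d,\lambda,R_0,\varrho_0)\le R_0/2$ so small that, within distance $R_1$ of the origin, $\Phi^{\pm1}$ are $2$-Lipschitz and $\tilde\cA$ takes values in the set $\fM$ of the Appendix. Comparing $\tilde\cA$ with a constant matrix, we see that it satisfies \eqref{hyp} there, with $\omega(s)=C(\omega_A(4s)+\varrho_0(s))$. So Proposition \ref{reg} applies to $\tilde U$. For a solution in $\Omega_s(0)$ with $s\le R_1$, it gives
$$
\|U\|_{L^\infty(\Omega_{s/8}(0))}\le Cs^{-d/2}\|U\|_{\Omega_s(0)},
$$
and continuity up to the boundary near $0$. The same holds for $\cA^\top$. A covering by interior and boundary balls proves the claim.

\emph{Step 2.} By Step 1, $Z$ is continuous in $\overline\Omega\setminus\{y\}$. Lemma \ref{kernel} now applies to $Z_\varepsilon$ with $R=4$. In the limit,
\begin{equation}\label{Zb}
|Z(x)|\le C|x-y|^{-d}\quad\text{for }x\in\Omega,\ 0<|x-y|\le2.
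\end{equation}
Thus the zero extension of $\cG$ is locally Lipschitz in $\bR^d\setminus\{y\}$, and its gradient obeys \eqref{Zb}.

There is a point $x^*$ with $R_0/4\le|x^*-y|\le1$ and $|\cG(x^*)|\le C$. If $d_y\ge1/2$, take $|x^*-y|=1/4$ and use \eqref{b1}. Otherwise, use the coordinates of Definition \ref{bdry} at a boundary point nearest to $y$. Then $\cG$ vanishes at $0$ and at $-\frac{R_0}2e_1$, and one of these points will do. Now join $x$ to $x^*$ by a segment that is radial from $y$, followed by an arc of a circle centered at $y$. Integrating \eqref{Zb} along this path completes the proof of \eqref{b3}.

\emph{Step 3.} Let $x\ne y$, and let $Z^*_\tau=(D\cG^*_\tau,\cP^*_\tau)$ be the approximated Green function of $\cL^*$ with pole $x$. Testing the two versions of \eqref{approx} against each other gives
$$
(\cP_\varepsilon)_{B_\tau(x)}=(\cP^*_\tau)_{B_\varepsilon(y)}.
$$
Let $\varepsilon<|x-y|/2$. As $\tau\to0$ along its sequence, we obtain $\cP_\varepsilon(x)=(\cP^*(\cdot,x))_{B_\varepsilon(y)}$. As $\varepsilon\to0$, the right side tends to $\cP^*(y,x)$ by continuity. By \eqref{lip}, evaluation at $x$ is an $L^2$-bounded functional on the space of solutions in a small ball about $x$. So the weak convergence in \eqref{conv} shows that the left side tends to $\cP(x,y)$. \qed

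\appendix

%========================================
\section{$L^\infty$-estimates}
%========================================

Let $\Sigma$ be $\bR^d$ or $\{x_1>0\}$; only the first case is needed for Theorem \ref{T1}. All centers lie in $\overline\Sigma$, so the sets $\Sigma_r(x)=\Sigma\cap B_r(x)$ satisfy Assumption \ref{A} with $K_0=K_0(d)$.

For $\cA U=(\sigma,\ell)$, define the square matrix $\cB(\cA)$ by $\cB(\cA)U=(D_{x'}u,\sigma_1,\ell)$. It is affine in $\cA$. For $\cA\in\fS$ we have the algebraic inequality
\begin{equation}\label{alg}
|U|\le C(d,\lambda)\,|\cB(\cA)U|.
\end{equation}
Indeed, $\ell$ and $D_{x'}u$ control $D_1u_1$. The scalar product of $\sigma_1$ with $\zeta=(0,D_1u_2,\dots,D_1u_d)$ does not involve $p$, and it controls $\zeta$ because $A^{11}\zeta\cdot\zeta\ge\lambda|\zeta|^2$. The first component of $\sigma_1$ then controls $p$.

Fix $\nu=\nu(d,\lambda)>0$ so small that \eqref{alg}, and Lemma \ref{solve} in the sets $\Sigma_r(x)$, remain true on the closed $\nu$-neighborhood $\fM$ of $\fS$. The set $\fM$ is convex and invariant under transposition. Put
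\begin{gather*}
Q_r(x)=\{z\in\Sigma:|z_1-x_1|<r,\ |z'-x'|<r\}\subset B_{2r}(x),\\
\osc(x,r)=r^{-d}\int_{Q_r(x)}\big|\cA(z)-(\cA(z_1,\cdot))_{B'_r(x')}\big|\,dz.
\end{gather*}
Note that $\osc(x,r)\le2r^{-d}\int_{Q_r(x)}|\cA(z)-h(z_1)|\,dz$ for every function $h$.

\begin{proposition}\label{reg}
Let $R\le1$, and let $\cA:\Sigma_R(x_0)\to\fM$ satisfy
\begin{equation}\label{hyp}
\osc(x,r)\le\omega(r)\quad\text{whenever }B_{4r}(x)\subset B_R(x_0),
\end{equation}
where $\omega$ is a Dini function on $[0,1/4]$. Then \eqref{lip} holds in $\Sigma_R(x_0)$ with $N=N(d,\lambda,\omega)$. If $\cA$ is continuous in $\overline\Sigma\cap B_R(x_0)$, then solutions are continuous in $\overline{\Sigma_{R/4}(x_0)}$.
\end{proposition}

Definition \ref{DMO} $(a)$ at radius $2r$ gives \eqref{hyp} with $\omega(r)=C\omega_A(2r)$. Hence:

\begin{corollary}\label{interior}
Under the hypotheses of Theorem \ref{T1}, \eqref{lip} holds in every ball $B_r(x)\subset\Omega$ with $r\le1$, and $N=N(d,\lambda,\omega_A)$.
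\end{corollary}

We first treat coefficients that are smooth in $x'$.

\begin{lemma}\label{smooth}
Let $\cA:\Sigma_1(x)\to\fM$ have bounded $x'$-derivatives of every order. Then each $\cA$-solution in $\Sigma_1(x)$ satisfies
$$
\|U\|_{L^\infty(\Sigma_{1/2}(x))}+\|\cB(\cA)U\|_{C^{1/2}(\Sigma_{1/2}(x))}\le C\|U\|_{\Sigma_1(x)},
$$
where $C$ depends only on $d$, $\lambda$, and the bounds for those derivatives. In particular, by scaling, \eqref{lip} holds at all radii with $N=N(d,\lambda)$ when $\cA$ depends only on $x_1$.
\end{lemma}

\begin{proof}
Let $\|U\|_{\Sigma_1(x)}=1$. We work in $\Sigma_{3/4}(x)$ and may assume $\|u\|_{\Sigma_{3/4}(x)}\le C$. To see this, subtract a constant from $u$ if $B_{3/4}(x)\subset\Sigma$, and otherwise apply the Poincar\'e inequality to the zero extension of $u$ in $B_1(x)$.

Say that a function is in $X^k$ if its $x'$-derivatives of order at most $k$ are bounded in $L^2(\Sigma_s(x))$ for each $s<3/4$, by constants depending only on $k$, $s$, and the quantities allowed for $C$. We show by induction that $U\in X^k$ for all $k$.

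Suppose that $U\in X^k$, and use \eqref{cut} with $\eta\in C_0^\infty(B_{3/4}(x))$. Then $f\in X^k$. Also $F\in X^{k+1}$, since $F$ involves only $u$ and the constant $\ell$. Let $\partial=D^hD_{x'}^\gamma$, where $|\gamma|=k$ and $D^h$ is a difference quotient in an $x'$-direction with small step $h$. Then $\partial U_\eta\in\cH(\Sigma_{3/4}(x))$; its pressure has mean zero because it is a difference quotient. Applying $\partial$ to \eqref{cut} gives
$$
\int\cA\,\partial U_\eta\cdot V=\int\big(\partial F-[\partial,\cA]U_\eta\big)\cdot V-\int D^\gamma_{x'}f\cdot D^{-h}v.
$$
The commutator contains at most $k$ derivatives or differences of $U_\eta$. So the right side is at most $C\|V\|_{L^2}$, uniformly in $h$. By Lemma \ref{solve}, $\|\partial U_\eta\|_{L^2}\le C$, and hence $U\in X^{k+1}$.

Now let $W=\cB(\cA)U$. The identities
$$
D_1D_{x'}u=D_{x'}D_1u,\qquad D_1\sigma_1=-\sum_{\alpha\ge2}D_\alpha\sigma_\alpha,\qquad D_1\ell=0
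$$
show that both $W$ and $D_1W$ lie in every $X^k$. After a cutoff, $W$ is thus a $W^{1,2}$ function of $x_1$ with values in $W^{d,2}(\bR^{d-1})$, a space that embeds in the bounded Lipschitz functions. This gives the $C^{1/2}$ bound, and \eqref{alg} bounds $U$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{freeze}
Let $\cA:Q_r(x)\to\fM$ satisfy $\osc(x,s)\le\omega(s)$ for all $s\le r$. Then there is a function $\bar\cA=\bar\cA(z_1)$ with values in $\fM$ such that
\begin{equation}\label{fr}
\int_{Q_r(x)}\frac{|\cA(z)-\bar\cA(z_1)|}{|z-x|^d}\,dz\le CI(r),\qquad C=C(d,\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r$, and write $Q_{r_j}(x)=T_j\times B'_{r_j}(x')$. Define
$$
\cA_j(t)=(\cA(t,\cdot))_{B'_{r_j}(x')},\qquad \bar\cA=\cA_j\ \text{ on }T_j\setminus T_{j+1}.
$$
By convexity, $\bar\cA$ takes values in $\fM$. We have
$$
\int_{T_{i+1}}|\cA_i-\cA_{i+1}|\,dt\le Cr_i^{1-d}\int_{Q_{r_i}(x)}|\cA-\cA_i|\,dz\le Cr_i\,\omega(r_i).
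$$
Almost everywhere on $T_j$, telescoping gives $|\cA_j-\bar\cA|\le\sum_{i\ge j}\mathbf 1_{T_{i+1}}|\cA_i-\cA_{i+1}|$. Hence
$$
r_j^{-d}\int_{Q_{r_j}(x)}|\cA-\bar\cA|\,dz\le\omega(r_j)+\frac C{r_j}\sum_{i\ge j}r_i\,\omega(r_i)\le C\sum_{i\ge j}2^{j-i}\omega(r_i).
$$
The sum of the right side over $j\ge0$ is at most $C\sum_i\omega(r_i)\le CI(r)$, by \eqref{dini}. Since $|z-x|\ge r_{j+1}$ outside $Q_{r_{j+1}}(x)$, this proves \eqref{fr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
The hypotheses are invariant under transposition, so it suffices to consider an $\cA$-solution $U$.

\emph{Step 1. Comparison.} Let $B_{4r}(x)\subset B_R(x_0)$, and suppose that $U$ is bounded in $\Sigma_r(x)$. Take $\bar\cA$ from Lemma \ref{freeze}, put $m=|\cA-\bar\cA|$, and let $E\in\cH(\Sigma_r(x))$ solve
$$
\int\bar\cA E\cdot V=\int(\bar\cA-\cA)U\cdot V\quad\text{for all }V\in\cH(\Sigma_r(x)).
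$$
Then $\bar U=U-E$ is an $\bar\cA$-solution in $\Sigma_r(x)$, and $\|\bar U\|_{\Sigma_r(x)}\le C\|U\|_{\Sigma_r(x)}$. We claim that
\begin{equation}\label{err}
\varepsilon^{-d/2}\|E\|_{\Sigma_\varepsilon(x)}\le CI(r)^{1/2}\|U\|_{L^\infty(\Sigma_r(x))}\quad\text{for }0<\varepsilon\le r/4.
\end{equation}

By Lemma \ref{smooth}, we can apply Lemma \ref{kernel} to $\bar\cA^\top$ in the domain $\Sigma_r(x)$, with pole $x$ and radius $r$. For $k$ and $Z$ as in that lemma,
$$
\int k\cdot E=\int\bar\cA E\cdot Z=\int(\bar\cA-\cA)U\cdot Z\le\|U\|_{L^\infty(\Sigma_r(x))}\int_{\Sigma_r(x)}m|Z|.
$$
Since $m$ is bounded, \eqref{fr} gives $\|m\|_{\Sigma_s(x)}\le Cs^{d/2}I(r)^{1/2}$ for $s\le r$. We split the last integral into three regions.
\begin{itemize}
\item Where $|z-x|<2\varepsilon$, the Cauchy--Schwarz inequality and $\|Z\|_{L^2}\le C\varepsilon^{-d/2}$ give at most $CI(r)^{1/2}$.
\item Where $|z-x|>r/2$, the Cauchy--Schwarz inequality and \eqref{tail} give at most $CI(r)^{1/2}$.
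\item In between, \eqref{point} and \eqref{fr} give at most $CI(r)\le CI(r)^{1/2}$.
\end{itemize}
Taking the supremum over $k$ proves \eqref{err}. If $x$ is a Lebesgue point of $U$, then \eqref{err} and Lemma \ref{smooth} for $\bar U$ yield
\begin{equation}\label{key}
|U(x)|\le Cr^{-d/2}\|U\|_{\Sigma_r(x)}+CI(r)^{1/2}\|U\|_{L^\infty(\Sigma_r(x))}.
\end{equation}

\emph{Step 2. Bounded solutions.} Suppose that $U$ is bounded in $G=\Sigma_{2R/3}(x_0)$. Put
$$
\rho(x)=2R/3-|x-x_0|,\qquad M=\|\rho^{d/2}U\|_{L^\infty(G)}<\infty.
$$
Use \eqref{key} with $r=\kappa\rho(x)$, where $\kappa\le1/4$. Since $r\le\kappa$, and $\rho\ge\rho(x)/2$ on $B_r(x)$, we get
$$
M\le C\kappa^{-d/2}\|U\|_G+CI(\kappa)^{1/2}M.
$$
For small $\kappa=\kappa(d,\lambda,\omega)$ the last term is absorbed, and so
\begin{equation}\label{final}
\|U\|_{L^\infty(\Sigma_{R/2}(x_0))}\le CR^{-d/2}\|U\|_G.
\end{equation}
This step uses the equation and \eqref{hyp} only in $B_{2R/3}(x_0)$.

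\emph{Step 3. General solutions.} Mollify $\cA$ in $x'$, at scales less than $R/4$, to obtain $\cA_n\to\cA$ a.e. in $G'=\Sigma_{3R/4}(x_0)$. By convexity, $\cA_n$ takes values in $\fM$ and satisfies \eqref{hyp} in $B_{3R/4}(x_0)$ with the same $\omega$. Let $E_n\in\cH(G')$ solve
$$
\int\cA_nE_n\cdot V=\int(\cA-\cA_n)U\cdot V\quad\text{for all }V\in\cH(G').
$$
Then $E_n\to0$ in $L^2(G')$, by Lemma \ref{solve} and dominated convergence. The function $U+E_n$ is an $\cA_n$-solution in $G'$, so it is bounded in $G$ by Lemma \ref{smooth}, applied in small balls. It therefore satisfies \eqref{final}, and in the limit so does $U$. This proves \eqref{lip}.

\emph{Step 4. Continuity} (needed only for Theorem \ref{T2}). Let $x\in\overline{\Sigma_{R/4}(x_0)}$ and $4\varepsilon\le r\le R/16$. In the notation of Step 1, put $W=\cB(\cA)U$ and $\bar W=\cB(\bar\cA)\bar U$. Then $|W-\bar W|\le C(m|U|+|E|)$. By \eqref{fr}, \eqref{err}, and the H\"older bound for $\bar W$ in Lemma \ref{smooth},
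$$
|(W)_{\Sigma_\varepsilon(x)}-\bar W(x)|\le C\big(I(r)^{1/2}+(\varepsilon/r)^{1/2}\big)\|U\|_{L^\infty(\Sigma_{R/2}(x_0))}.
$$
Here $\bar W(x)$ does not depend on $\varepsilon$, and $r$ can be taken arbitrarily small. So the continuous functions $x\mapsto(W)_{\Sigma_\varepsilon(x)}$ are uniformly Cauchy as $\varepsilon\to0$, and $W$ is continuous. If $\cA$ is continuous, then so is $U=\cB(\cA)^{-1}W$, by \eqref{alg}.
\end{proof}

\end{document}
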